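\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\uv}{\underline{v}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uz}{\underline{z}}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
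\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Symmetric Determinantal Thickenings]{Regularity and Cohomology of Symmetric Determinantal Thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $\GL_n(\CC)$-invariant ideal $I$ in the coordinate ring $S$ of the $n\times n$ symmetric matrices, we determine the modules $\Ext^j_S(S/I,S)$ as representations, along with the maps induced by inclusions of ideals. For generic and skew-symmetric matrices, such modules are direct sums of contributions from the layers of a filtration. For symmetric matrices the contributions cancel, and we compute all of the cancellation: each multiplicity is a sum of Betti numbers of explicit pairs of simplicial complexes. We deduce that for $1<k<n$ and $2d\geq n+k-1$, the $d$-th power of the ideal of $k\times k$ minors has regularity $kd+\lfloor (k-1)^2/8\rfloor$, and the $d$-th symbolic power has regularity $kd$. We also classify the invariant ideals whose Ext modules embed in local cohomology, and we prove a Kodaira vanishing theorem for all invariant thickenings.
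\end{abstract}
\maketitle

\section{Introduction}

Fix a complex vector space $W$ of dimension $n$. The group $\GL=\GL(W)$ acts on $S=\Sym(\Sym^2W)$, the ring of polynomial functions on $n\times n$ symmetric matrices. We write $\fm$ for the homogeneous maximal ideal, $N=\binom{n+1}{2}$ for the dimension of $S$, and $I_k$ for the ideal of $k\times k$ minors. Abeasis classified the $\GL$-invariant ideals of $S$ \cite{Abe80}. They define the equivariant \defi{thickenings} of the symmetric determinantal varieties, and they include the powers $I_k^d$, their saturations $(I_k^d)^{\mathrm{sat}}$ with respect to $\fm$, and the symbolic powers $I_k^{(d)}$. We compute $\Ext^\bullet_S(S/I,S)$ for all of these thickenings (Theorem C). Our first application is to Castelnuovo--Mumford regularity.

\begin{thmA}
Let $1<k<n$ and $2d\geq n+k-1$. Then
\[
\reg\big(I_k^{(d)}\big)=kd\qquad\text{and}\qquad
\reg\big(I_k^d\big)=\reg\big((I_k^d)^{\mathrm{sat}}\big)=kd+\left\lfloor\frac{(k-1)^2}{8}\right\rfloor .
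\]
In this range, $I_k^d$ has a linear minimal free resolution if and only if $k\leq 3$.
\end{thmA}

The cases $k=1$ and $k=n$ are trivial, and we do not claim that the bound on $d$ is sharp. By \cite{CHT99,Kod00}, the regularity of $I^d$ is eventually linear in $d$ for every homogeneous ideal $I$, but those theorems do not give the constant term. Raicu found it for minors of a generic matrix \cite{Rai18}, and Perlman for Pfaffians \cite{Per17}. Theorem A settles the remaining classical family. For $d=1$ the minimal free resolution is due to J\'ozefiak--Pragacz--Weyman \cite{JPW81}. Symbolic powers and asymptotic invariants of invariant ideals have recently been studied in \cite{BS26,BMMSS26}.

A second application is a Kodaira vanishing theorem of the kind proved in \cite{BBLSZ19} for thickenings of local complete intersections, and in \cite{Rai18,Per17} for the other two families.

\begin{thmB}
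Let $Y\subset\mathbb{P}(\Sym^2W^*)$ be defined by a nonzero invariant ideal. Then $H^q(Y,\mathcal{O}_Y(-j))=0$ for $q<n-1$ and $j>0$.
\end{thmB}

The other two families are handled by the idea of \cite{Rai18,Per17}. One filters $S/I$ by equivariant layers $J_{\uz,l}$, computes the Ext modules of each layer, and compares weights and parities to show that the connecting maps vanish. For symmetric matrices the layers and their Ext modules go back to Raicu--Weyman, who computed $H^\bullet_{I_k}(S)$ and observed that some connecting maps are nonzero \cite[Remark 2.7]{RW16}. The same obstacle is noted in \cite[Section 3.2]{Per17}. To our knowledge these maps have not been determined, and our main theorem determines them.

The layers of $S/I$ are indexed by sets of partitions $\cZ_l(I)$, $0\leq l\leq n-1$, which we define in (\ref{eq:Z}). For a dominant weight $\mu\in\ZZ^n$, put
\[
T(\mu)=\{t\geq 1\mid 2t+1\leq n,\ \mu_{2t}\not\equiv\mu_{2t+1}\bmod 2\}.
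\]
We call a subset $A\subseteq\{2,\dots,n\}$ \defi{admissible} for $\mu$ if the following hold:
\begin{enumerate}
\item[(i)] $|A|\equiv\mu_1\bmod 2$, and $\mu_{2t-1}\equiv\mu_{2t}\bmod 2$ whenever $2t\leq n$;
\item[(ii)] for $2t+1\leq n$, the set $A$ contains exactly one of $2t,2t+1$ if and only if $t\in T(\mu)$.
\end{enumerate}
To an admissible set we attach the following data, where $r$ runs in increasing order:
\[
\|A\|=\sum_{j\in A}j,\qquad
\uv(A)=\left(\frac{\mu_r+\#\{j\in A\mid j>r\}}{2}\right)_{r\in\{1,\dots,n\}\setminus A}.
\]
If $t\in T(\mu)$ and $2t\in A$, we write $A^t$ for the admissible set obtained by replacing $2t$ with $2t+1$. Let $C(I,\mu)$ be the complex with a basis vector $[A]$ in degree $\|A\|$ for each admissible $A$ such that $\uv(A)\in\cZ_{|A|}(I)$. Its differential is
\begin{equation}\label{eq:diff}
\partial[A]=\sum_{t\in T(\mu),\ 2t\in A}(-1)^{\#\{t'\in T(\mu)\,\mid\, t'<t,\ 2t'+1\in A\}}\,[A^t],
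\end{equation}
where terms that are not basis vectors are omitted.

\begin{thmC}
Let $I\subseteq S$ be a nonzero invariant ideal. For every dominant $\mu$ and every $i$,
\[
\Hom_{\GL}\big(S_\mu W,\,H^i_\fm(S/I)\big)\cong H^i\big(C(I,\mu)\big).
\]
Equivalently, by local duality,
\[
\Ext^{N-i}_S(S/I,S)\cong\bigoplus_\mu\big(S_{\mu+((n+1)^n)}W^*\big)^{\oplus\dim H^i(C(I,\mu))},
\]
with the summand indexed by $\mu$ in degree $-N-|\mu|/2$. If $0\neq I'\subseteq I$ is invariant, then $H^i_\fm(S/I')\to H^i_\fm(S/I)$ is induced by the chain maps $C(I',\mu)\to C(I,\mu)$ that fix the common basis vectors and kill the others.
\end{thmC}

The moves $A\mapsto A^t$ group the admissible sets into \defi{cubes}, each a copy of the lattice of subsets of $T(\mu)$. In a cube, the basis vectors form the intersection of a lower set with an upper set. So $C(I,\mu)$ is a direct sum of shifted cochain complexes of pairs of simplicial complexes on at most $(n-1)/2$ vertices. Its underlying vector space is the direct sum that the formula of \cite{Rai18,Per17} would predict (Remark \ref{rem:layers}).

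To compute the connecting maps, we express local cohomology through highest weight vectors and the Bernstein--Gelfand--Gelfand resolution (Proposition \ref{prop:compare}). Several ingredients have precedents. Passing to highest weight vectors underlies Popov's contraction of a reductive group action \cite{Pop86}. The degreewise analysis of a \v{C}ech complex is that of Hochster and Takayama \cite{Tak05}. The recursion for singular vectors in Lemma \ref{lem:coef} comes from \cite{Sha72,MFF86}, and related differentials appear in the work of Casian--Stanton on real flag manifolds \cite{CS99}. Tchoudjem used Verma modules to bound the cohomology of line bundles on complete symmetric varieties, and computed it for complete conics \cite{Tch10}. The latter computation contains the sheaf cohomology of the powers of $I_2$ when $n=3$.

Finally, Eisenbud--Musta\c{t}\u{a}--Stillman asked which ideals have Ext modules that embed in local cohomology \cite[Question 6.2]{EMS00}. For invariant ideals of generic or skew-symmetric matrices, these are exactly the unmixed ideals \cite{Rai18,Per17}. For symmetric matrices a parity condition appears. The \defi{generating partitions} of $I$ are the minimal $\ux$ with $S_{2\ux}W\subset I$.

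\begin{thmD}
Let $I$ be an invariant ideal with radical $I_k$, where $2\leq k\leq n$. The maps $\Ext^j_S(S/I,S)\to H^j_{I_k}(S)$ are injective for all $j$ if and only if every column of every generating partition of $I$ has length in $\{k,k+2,k+4,\dots\}$.
\end{thmD}

For $k<n$ and $d\geq2$ the criterion fails for $I_k^{(d)}$, which has $((d-1)^k,1)$ as a generating partition. It holds for the ideals $I_{(d^k)}$ generated by one rectangle. Hence
\[
H^j_{I_k}(S)=\bigcup_{d\geq1}\Ext^j_S(S/I_{(d^k)},S).
\]

\noindent\textbf{Organization.} Section \ref{sec:prelim} collects the facts we use about invariant ideals and Verma modules. Theorem C is proved in Section \ref{sec:ext}. We derive Theorems A, D and B from it in Sections \ref{sec:reg}, \ref{sec:inj} and \ref{sec:kodaira}, respectively. Section \ref{sec:example} works out two examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Invariant ideals}
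Let $\cP(n)$ be the set of partitions with at most $n$ parts, ordered by containment, and let $S_\mu W$ be the irreducible representation of highest weight $\mu$. We have $S=\bigoplus_{\uz\in\cP(n)}S_{2\uz}W$, with $S_{2\uz}W$ in degree $|\uz|$. By \cite{Abe80}, the ideal generated by $S_{2\ux}W$ is
\[
I_{\ux}=\bigoplus_{\uz\geq\ux}S_{2\uz}W.
\]
Thus an invariant ideal $I$ is determined by the upper set $\cU(I)=\{\uz\mid S_{2\uz}W\subset I\}$. Also by \cite{Abe80},
\begin{equation}\label{eq:powers}
\begin{aligned}
\cU(I_k^{(d)})&=\{\uz\mid z_k+\dots+z_n\geq d\},\\
\cU(I_k^d)&=\{\uz\mid z_j+\dots+z_n\geq(k-j+1)d\text{ for }1\leq j\leq k\}.
\end{aligned}
\end{equation}

For $I\neq0$ and $0\leq l\leq n$, the set of tails
\[
\cU_l(I)=\{(z_{l+1},\dots,z_n)\mid\uz\in\cU(I)\}
\]
is an upper set in $\cP(n-l)$. The set $\cU_n(I)$ consists of the empty partition. For $l\leq n-1$ we define
\begin{equation}\label{eq:Z}
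\cZ_l(I)=\{\uv\in\cP(n-l)\mid\uv\notin\cU_l(I)\text{ and }(v_2,\dots,v_{n-l})\in\cU_{l+1}(I)\}.
\end{equation}
Setting $\uz=(v_1^l,\uv)$ turns these into the pairs $(\uz,l)$ that index the layers in \cite{Rai18,Per17}. The layer $J_{\uz,l}$ is the quotient of $I_{\uz}$ that retains the partitions agreeing with $\uz$ in rows $l+1,\dots,n$.

Fix a basis of $W$. Let $B\subset\GL$ be the upper triangular subgroup and $U$ its unipotent radical. Let $p_i\in S$ be the leading principal $i\times i$ minor, so that $S^U=\CC[p_1,\dots,p_n]$. For $y\in\ZZ^n$, with the convention $y_{n+1}=0$, the Laurent monomial
\[
p_y=\prod_{i=1}^np_i^{\,y_i-y_{i+1}}
\]
is $U$-invariant of weight $2y$. We write $[l]=\{1,\dots,l\}$, and $p_J=\prod_{j\in J}p_j$ for $J\subseteq[n]$.

\subsection{Verma modules}
Write $\fg=\mathfrak{gl}(W)$, let $\fb$ be the Lie algebra of $B$, and let $e_i,f_i$ be the standard Chevalley generators. Let $\fn^-$ be the subalgebra generated by the $f_i$, and put $\rho=(n-1,\dots,1,0)$. For $\sigma\in\CC^n$, let $M(\sigma)$ be the Verma module generated by a highest weight vector $\xi_\sigma$ of weight $\sigma-\rho$.

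For dominant $\mu$, an \defi{arrangement} is a permutation $a=(a_1,\dots,a_n)$ of the entries of $\mu+\rho$. Its length is $\ell(a)=\#\{i<j\mid a_i<a_j\}$. An arrangement $a'$ \defi{covers} $a$ if it is obtained by exchanging entries $a_i>a_j$, with $i<j$, such that no $a_h$ with $i<h<j$ lies between them. Equivalently, $a'$ differs from $a$ by a transposition and $\ell(a')=\ell(a)+1$. This is the covering relation of the Bruhat order, in which every interval of length two has exactly two middle elements.

We use three standard facts.
\begin{enumerate}
\item[(V1)] A Verma module has, up to scalar, at most one highest weight vector of any given weight \cite[Theorem 4.2]{Hum08}.
\item[(V2)] Let $\chi:U(\fn^-)\to\CC$ be the algebra map with $\chi(f_i)=1$ for all $i$. Fix $i<j$ and an integer $m>0$. For $\sigma$ on the hyperplane $\sigma_i-\sigma_j=m$, there is an element $u_{ij}(\sigma)\in U(\fn^-)$, depending polynomially on $\sigma$, with $\chi(u_{ij}(\sigma))=1$ and the following property. The vector $u_{ij}(\sigma)\xi_\sigma$ is a highest weight vector generating a copy of $M(\tau)$, where $\tau$ is $\sigma$ with its entries $i,j$ exchanged. This is Shapovalov's theorem \cite{Sha72}, \cite[Section 4.12]{Hum08}. For $j=i+1$ the element is $f_i^m$.
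\item[(V3)] Let $\mathbf{D}=U(\fg)\otimes_{U(\fb)}\bigwedge^\bullet(\fg/\fb)$ be the relative Chevalley--Eilenberg complex. Then $\mathbf{D}\otimes S_\mu W$ has a direct summand $\mathbf{B}$, the BGG resolution, with $\mathbf{B}_q=\bigoplus_{\ell(a)=q}M(a)$. The component $M(a')\to M(a)$ of its differential is nonzero exactly when $a'$ covers $a$. See \cite{BGG75,Roc80} and \cite[Chapter 6]{Hum08}.
\end{enumerate}

\section{Ext Modules of the Invariant Ideals}\label{sec:ext}

Throughout this section we fix a dominant weight $\mu$, and we write $\mu+\rho=(b_1>\dots>b_n)$.

\subsection{Local cohomology from highest weight vectors}
Let $M$ be an equivariant $S$-module, meaning one with a compatible rational $\GL$-action. It need not be finitely generated. The \v{C}ech complex on $p_1,\dots,p_n$, with terms $\bigoplus_{|J|=q}M[p_J^{-1}]$, is a complex of $\fg$-modules. We define
\[
\Psi_J(M)=\Hom_\fg\big(\mathbf{B},M[p_J^{-1}]\big),\qquad
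\Psi(M)=\operatorname{Tot}\Big(\bigoplus_{J\subseteq[n]}\Psi_J(M)\Big).
\]
Since the $p_i$ are $U$-invariant, $\Hom_\fg(M(a),M[p_J^{-1}])$ is the subspace of weight $a-\rho$ in $M^U[p_J^{-1}]$. The functor $M\mapsto M^U$ is exact on rational $\GL$-modules. So $\Psi$ is exact, and it commutes with direct sums and increasing unions.

\begin{proposition}\label{prop:compare}
There are isomorphisms $H^i(\Psi(M))\cong\Hom_{\GL}(S_\mu W,H^i_\fm(M))$, natural in $M$.
\end{proposition}

\begin{proof}
Both sides are $\delta$-functors on equivariant $S$-modules. It suffices to show that they agree in degree $0$ and that both are effaceable.

\emph{Degree $0$.} The weights of $M^U$ are dominant, so $\Psi_\emptyset(M)=\Hom_{\GL}(S_\mu W,M)$, concentrated in degree $0$. Hence $H^0(\Psi(M))$ consists of the highest weight vectors of weight $\mu$ killed by a power of every $p_i$. Such a vector lies in a finitely generated equivariant submodule, whose associated primes are invariant because $\GL$ is connected. The only invariant prime containing $p_1$ is $\fm$, so the vector is $\fm$-torsion. The converse is clear.

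\emph{Reduction to a point.} For any $S$-module $E$, put $R(E)=\CC[\GL]\otimes E$. The group acts by left translation on the first factor, and $f\in S$ acts as the function $(g,q)\mapsto f(gq)$ in $\CC[\GL]\otimes S$. The map $x\mapsto(g\mapsto g^{-1}x)$ embeds $M$ in $R(M)$. Hence $M$ embeds in $R(E)$ for some injective $S$-module $E$. The zero matrix is fixed by $\GL$, so $H^i_\fm(R(E))=\CC[\GL]\otimes H^i_\fm(E)=0$ for $i>0$.

It remains to prove that $H^i(\Psi(R(E)))=0$ for $i>0$. The module $E$ is a direct sum of injective hulls of modules $S/\fp$. Each of these has an exhaustive filtration whose quotients are vector spaces over the residue field $K$ of $\fp$. So we may replace $E$ by $K$. The map $S\to K$ defines a symmetric bilinear form $q$ on $W\otimes K$, and
\[
R(K)[p_J^{-1}]=K[G_J],\qquad G_J=\{g\in\GL_K\mid p_J(gq)\neq0\}.
\]
Let $l$ be the rank of $q$. Then $G_J$ is empty unless $J\subseteq[l]$. If $l=0$, only $\Psi_\emptyset$ survives and we are done. If $l\geq1$, we claim that
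\begin{equation}\label{eq:cone}
\Psi_J(R(K))\longrightarrow\Psi_{J\cup\{l\}}(R(K))\quad\text{is a quasi-isomorphism for all }J\subseteq[l-1].
\end{equation}
This implies that $\Psi(R(K))$ is acyclic.

\emph{Proof of (\ref{eq:cone}).} By (V3) it suffices to prove the claim with $\mathbf{D}\otimes S_\mu W$ in place of $\mathbf{B}$. Sending a function $\phi$ to $g\mapsto g^{-1}\phi(g)$ identifies the $\fg$-module $(S_\mu W)^*\otimes K[G_J]$ with a direct sum of copies of $K[G_J]$, compatibly with restriction. So it suffices to treat $\mathbf{D}$.

The complex $\Hom_\fg(\mathbf{D},K[G_J])$ consists of the $B$-basic differential forms on $G_J$, that is, the global forms on $B\backslash G_J$. Let $X_J$ be the variety of flags $(F_j)_{j\in J}$, with $\dim F_j=j$, such that $q$ is nondegenerate on every $F_j$. It is affine, being either a point or the complement of an ample divisor in a partial flag variety. The variety $B\backslash G_J$ is the preimage of $X_J$ in the complete flag variety. The fibers of this projection are products of flag varieties, which have no global forms of positive degree. So our complex is the de Rham complex of $X_J$, and the map in question is pullback along $X_{J\cup\{l\}}\to X_J$.

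The form $q$ is nondegenerate on a subspace $F_l$ exactly when $F_l$ is a complement to $\ker q$. The complements containing a given flag in $X_J$ form an affine space, and $X_{J\cup\{l\}}\to X_J$ is a torsor under a vector bundle. The torsor is trivial because $X_J$ is affine. The algebraic Poincar\'e lemma now gives (\ref{eq:cone}).
\end{proof}

\subsection{The contribution of the layers}
Let $I\neq0$ be an invariant ideal. The module $(S/I)^U$ is a quotient of $\CC[p_1,\dots,p_n]$ by a monomial ideal. For $y\in\ZZ^n$, let $\check C(y)$ be the part of weight $2y$ in its \v{C}ech complex. Put $\mathcal{N}(y)=\{i\in[n]\mid y_i<y_{i+1}\}$, and write $y_{>l}=(y_{l+1},\dots,y_n)$.

\begin{lemma}\label{lem:cech}
The complex $\check C(y)$ is acyclic unless $\mathcal{N}(y)=[l]$ and $y_{>l}\in\cZ_l(I)$ for some $0\leq l\leq n-1$. In that case it is one-dimensional, spanned by $p_y$ in the summand $J=[l]$.
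\end{lemma}

\begin{proof}
The summand indexed by $J$ has dimension at most one. It is nonzero exactly when $\mathcal{N}(y)\subseteq J$ and $p_yp_J^t\notin I$ for $t\gg0$. Put $j=\max J$, with $\max\emptyset=0$. The partition attached to $p_yp_J^t$ has tail $y_{>j}$, and its first $j$ parts grow with $t$. So the second condition says that $y_{>j}\notin\cU_j(I)$.

If $y_{>j}\in\cU_j(I)$, then $y_{>j+1}\in\cU_{j+1}(I)$. Suppose that $\check C(y)\neq0$, and let $l\geq\max\mathcal{N}(y)$ be maximal with $y_{>l}\notin\cU_l(I)$. Then $l\leq n-1$, and the nonzero summands are those with $\mathcal{N}(y)\subseteq J\subseteq[l]$. Such a complex is acyclic unless $\mathcal{N}(y)=[l]$. The maximality of $l$ is the second condition in (\ref{eq:Z}).
\end{proof}

Only the arrangements $a=2y+\rho$ with $y\in\ZZ^n$ contribute to $\Psi(S/I)$. For these, $y_i<y_{i+1}$ if and only if $a_i<a_{i+1}$ (for $i<n$). So Lemma \ref{lem:cech} singles out the \defi{unimodal} arrangements
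\[
a_1<\dots<a_{l+1}>\dots>a_n .
\]
They correspond to the subsets $A\subseteq\{2,\dots,n\}$ of size $l$. The arrangement $a(A)$ lists the $b_j$ with $j\in A$ in increasing order, followed by the remaining entries in decreasing order.

\begin{lemma}\label{lem:comb}
Let $A\subseteq\{2,\dots,n\}$ have size $l$.
\begin{enumerate}
\item We have $\ell(a(A))+l=\|A\|$.
\item We have $a(A)=2y+\rho$ with $y\in\ZZ^n$ if and only if $A$ is admissible. In that case $y_{>l}=\uv(A)$.
\item Let $A,A'$ be admissible of size $l$. Then $a(A')$ covers $a(A)$ if and only if $A'=A^t$ for some $t$. In that case $\uv(A')$ is obtained from $\uv(A)$ by increasing one entry.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An entry $b_j$ with $j\in A$ precedes all of the $j-1$ larger entries. An entry $b_r$ with $r\notin A$ precedes no larger entry.

(2) The congruence $a(A)\equiv\rho\bmod2$ has two parts. First, $b_1\equiv n-l-1$, which means $\mu_1\equiv l$. Second, the two decreasing sequences that run left and right from $b_1$ both alternate in parity.

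Build these sequences by placing $b_2,b_3,\dots$ in turn. Once $b_{2t-1}$ has been placed, the two sequences have lengths of equal parity. If they alternate so far, both therefore end in the parity of $b_{2t-1}$. So $b_{2t}$ must have the opposite parity, which means $\mu_{2t-1}\equiv\mu_{2t}$, and it may go on either side. Then $b_{2t+1}$ must go on the other side if $b_{2t+1}\equiv b_{2t}$, and on the same side otherwise. Since $b_{2t+1}\equiv b_{2t}$ means $t\in T(\mu)$, these are conditions (i) and (ii).

For $r\notin A$, the entry $b_r=\mu_r+n-r$ is in position $r+\#\{j\in A\mid j>r\}$. This gives the formula for $y_{>l}$.

(3) A transposition taking $a(A)$ to $a(A')$ exchanges $b_j$ and $b_{j'}$ for some $j\in A$ and $j'\notin A$. By (1) it is a cover exactly when $j'=j+1$. Both arrangements are congruent to $\rho$, so $b_j\equiv b_{j+1}$. By (i) this forces $j=2t$ with $t\in T(\mu)$. Conversely, passing from $A$ to $A^t$ exchanges $b_{2t}$ and $b_{2t+1}$, and it moves the larger of the two into the tail.
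\end{proof}

\begin{remark}\label{rem:layers}
Let $\uz=(v_1^l,\uv)$. Then $J_{\uz,l}^U=p_{\uz}\,\CC[p_1,\dots,p_l]$. Its \v{C}ech cohomology lies in degree $l$, in the weights $2y$ with $\mathcal{N}(y)=[l]$ and $y_{>l}=\uv$. At most one arrangement has this form. By Proposition \ref{prop:compare}, $S_\mu W$ occurs in $H^i_\fm(J_{\uz,l})$ exactly when some admissible $A$ has $|A|=l$, $\uv(A)=\uv$ and $\|A\|=i$. Thus $C(I,\mu)$, as a graded vector space, is the sum of the contributions of the layers of $S/I$.
\end{remark}

\subsection{The connecting maps}
The complex $\Hom_\fg(\mathbf{B},S[p_{[n]}^{-1}])$ has one basis vector $p_y$ for each arrangement $a=2y+\rho$. We write $c(a,a')$ for the matrix entries of its differential. They vanish unless $a'$ covers $a$.

\begin{lemma}\label{lem:coef}
If $a\equiv a'\equiv\rho\bmod2$ and $a'$ covers $a$, then $c(a,a')\neq0$.
\end{lemma}

\begin{proof}
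Since $\fg=\mathfrak{so}_n\oplus\fb$, each $M(\sigma)$ is free of rank one over $U(\mathfrak{so}_n)$. So it has a unique linear form $\varphi_\sigma$ with $\varphi_\sigma(\mathfrak{so}_nM(\sigma))=0$ and $\varphi_\sigma(\xi_\sigma)=1$. For fixed $u\in U(\fn^-)$, the number $\varphi_\sigma(u\xi_\sigma)$ is polynomial in $\sigma$. If a highest weight vector $\xi\in M(\sigma)$ generates a copy of $M(\tau)$, then by uniqueness $\varphi_\sigma$ restricts there to $\varphi_\sigma(\xi)\varphi_\tau$.

Suppose that $a'$ is obtained from $a=2y+\rho$ by exchanging positions $i<j$. The integer $m=a_i-a_j$ is positive and even. For $\sigma_i-\sigma_j=m$, put
\[
c_{ij}(\sigma)=\varphi_\sigma\big(u_{ij}(\sigma)\xi_\sigma\big).
\]
Evaluation at the identity matrix is an $\mathfrak{so}_n$-invariant linear form on $S[p_{[n]}^{-1}]$, and it sends every Laurent monomial in the $p_h$ to $1$. So it pulls back to $\varphi_a$ under the map $M(a)\to S[p_{[n]}^{-1}]$ given by $\xi_a\mapsto p_y$. By (V1) and (V3), $c(a,a')$ is therefore a nonzero multiple of $c_{ij}(a)$.

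For even $t>0$, put $\kappa(t)=(1\cdot3\cdots(t-1))^2$. We claim that
\begin{equation}\label{eq:product}
c_{ij}(\sigma)=\kappa(m)\prod_{i<h<j}\ \prod_{s=1}^{m/2}(\sigma_h-\sigma_i+2s-1)^2 .
\end{equation}
A factor vanishes at $\sigma=a$ only if $a_j<a_h<a_i$, which is impossible for a cover. So (\ref{eq:product}) proves the lemma.

Suppose first that $\sigma_i-\sigma_{i+1}=t$ is a positive even integer. We have $e_i-f_i\in\mathfrak{so}_n$ and $e_if_i^s\xi_\sigma=s(t-s)f_i^{s-1}\xi_\sigma$. Hence
\[
\varphi_\sigma(f_i^{s+1}\xi_\sigma)=s(t-s)\,\varphi_\sigma(f_i^{s-1}\xi_\sigma).
\]
Taking $s=1,3,\dots,t-1$ gives $\varphi_\sigma(f_i^t\xi_\sigma)=\kappa(t)$. This proves (\ref{eq:product}) for $j=i+1$.

Now let $j>i+1$, and induct on $j-i$. Both sides of (\ref{eq:product}) are polynomial on the hyperplane $\sigma_i-\sigma_j=m$. By Zariski density we may assume that $t=\sigma_{i+1}-\sigma_i$ is a positive even integer. Let $\sigma'$ be $\sigma$ with its entries $i,i+1$ exchanged. In $M(\sigma')$, the vectors
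\[
u_{ij}(\sigma)f_i^t\,\xi_{\sigma'}\qquad\text{and}\qquad f_i^{t+m}u_{i+1,j}(\sigma')\,\xi_{\sigma'}
\]
are highest weight vectors of the same weight. They are proportional by (V1), and applying $\chi$ shows that they are equal. Applying $\varphi_{\sigma'}$ gives
\[
\kappa(t)\,c_{ij}(\sigma)=\kappa(t+m)\,c_{i+1,j}(\sigma').
\]
The ratio $\kappa(t+m)/\kappa(t)=\prod_{s=1}^{m/2}(t+2s-1)^2$ is the factor $h=i+1$ of (\ref{eq:product}). Since $\sigma'_{i+1}=\sigma_i$, induction supplies the other factors.
\end{proof}

\subsection{Proof of Theorem C}
By Proposition \ref{prop:compare}, we must compute the cohomology of $\Psi(S/I)$. This is the total complex of a double complex whose columns are the $\check C(y)$, one for each arrangement $a=2y+\rho$. The maps between columns send $p_y$ to $\sum c(a,a')p_{y'}$, where $a'=2y'+\rho$.

We first separate the different values of $l$. As in \cite{Rai18,Per17}, this is done by following the largest entry of the weight. For $0\leq l\leq n-1$, let $K_l$ be the sum of the columns whose arrangement satisfies
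\begin{equation}\label{eq:peak}
b_1=a_{l+1}>a_{l+2}>\dots>a_n .
\end{equation}
We claim that $K_l$ is a subcomplex. Suppose that $a$ satisfies (\ref{eq:peak}), and that $a'\equiv\rho$ covers $a$ by exchanging positions $i<j$. Then $j-i$ is even, so $j\geq i+2$. If $i\geq l+1$, then $a_{i+1}$ would lie between $a_j$ and $a_i$. So $i\leq l$. Also $j\neq l+1$, since $a_j<a_i$. If $j\leq l$, the tail is unchanged. If $j>l+1$, then $a_{j-1}>a_j$, and the cover condition forces $a_{j-1}>a_i>a_j$. In either case $a'$ satisfies (\ref{eq:peak}), which proves the claim.

Every unimodal arrangement occurs in some $K_l$. By Lemma \ref{lem:cech}, the quotient of $\Psi(S/I)$ by $\bigoplus_lK_l$ has acyclic columns, so it is acyclic. The columns of $K_l$ have cohomology only in \v{C}ech degree $l$. So the cohomology of $K_l$ is that of the induced complex on column cohomology.

By Lemmas \ref{lem:cech} and \ref{lem:comb}, this complex has a basis vector $[A]$ in total degree $\|A\|$ for each admissible $A$ with $|A|=l$ and $\uv(A)\in\cZ_l(I)$. Up to an overall sign, its differential is
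\[
[A]\longmapsto\sum_t c\big(a(A),a(A^t)\big)\,[A^t],
\]
where terms that are not basis vectors are omitted.

It remains to normalize the coefficients. Consider a full cube of admissible sets, without reference to $I$. By Lemma \ref{lem:coef}, each of its edges carries a nonzero coefficient. Each square of the cube is a Bruhat interval of length two, and $\Hom_\fg(\mathbf{B},S[p_{[n]}^{-1}])$ is a complex, so each square anticommutes. The same is true of the signs in (\ref{eq:diff}). The ratios of the coefficients to these signs therefore have a product along increasing paths that depends only on the endpoints. Rescaling each vertex by this product, taken from the bottom vertex, turns the differential into (\ref{eq:diff}). This proves the first assertion.

All of these identifications are natural in $I$, and the rescaling does not depend on $I$. For $I'\subseteq I$, the map on column cohomology sends the class of $p_y$ to the class of $p_y$ when both are present, and it is zero otherwise. This proves the last assertion. The formula for Ext follows from local duality, since $\det(\Sym^2W)=(\det W)^{\otimes(n+1)}$. \qed

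\section{Regularity of Powers of Ideals of Symmetric Minors}\label{sec:reg}

Assume that $1<k<n$ and $2d\geq n+k-1$. For $A$ admissible for $\mu$, define the integer
\[
\nu(\mu,A)=\|A\|+|\mu|/2+1 .
\]
By Theorem C, $\reg(I)$ is the largest value of $i+|\mu|/2+1$ for which $H^i(C(I,\mu))\neq0$. In particular it is at most the largest value of $\nu$ on a basis vector.

By (\ref{eq:powers}), the set $\cZ_l(I_k^d)$ is empty for $l\geq k$. For $l\leq k-1$, put $c=k-l$. Then $\uv\in\cZ_l(I_k^d)$ if and only if
\begin{equation}\label{eq:Zpower}
|\uv|\leq cd-1\qquad\text{and}\qquad v_s+\dots+v_{n-l}\geq(c-s+1)d\quad\text{for }2\leq s\leq c .
\end{equation}
These conditions imply $v_1\leq d-1$. Similarly, $\cZ_l(I_k^{(d)})$ is empty for $l\neq k-1$, and $\cZ_{k-1}(I_k^{(d)})=\cZ_{k-1}(I_k^d)$.

\subsection{An optimization problem}

\begin{proposition}\label{prop:opt}
If $[A]$ is a basis vector of $C(I_k^d,\mu)$ with $|A|=l$, then
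\[
\nu(\mu,A)\leq kd+\frac{l(k-1-l)}{2}.
\]
\end{proposition}

\begin{proof}
Put $\uv=\uv(A)$ and $c=k-l$. Let $1=r_1<\dots<r_{n-l}$ be the elements of $[n]\setminus A$. For $1\leq s\leq n-l$ and $j\in A$, define
\[
h_s=\#\{j\in A\mid j>r_s\},\qquad m(j)=\#\{s\mid r_s<j\},\qquad \delta_s=2d-2-l-\mu_{r_s}.
\]
The definition of $\uv(A)$ reads
\begin{equation}\label{eq:vs}
2v_s=\mu_{r_s}+h_s=2d-2-(l-h_s)-\delta_s .
\end{equation}
We have $\delta_1=2(d-1-v_1)\geq0$. Since $\mu$ is dominant, the $\delta_s$ are nondecreasing, and $\mu_j\leq2d-2-l-\delta_{m(j)}$ for $j\in A$. Moreover,
\[
\|A\|=\binom{l+1}{2}+\sum_{j\in A}m(j),\qquad
|\mu|=2|\uv|-\sum_{j\in A}m(j)+\sum_{j\in A}\mu_j .
\]
Combining these with $|\uv|\leq cd-1$ gives
\begin{equation}\label{eq:nubound}
\nu(\mu,A)\leq kd+\frac{l(c-1)}{2}+\frac12\sum_{j\in A}\tau_j,\qquad\text{where }\tau_j=m(j)-c-\delta_{m(j)} .
\end{equation}
We must show that $\sum_j\tau_j\leq0$, so we may assume that some $\tau_j$ is positive. Let $m$ be the largest value of $m(j)$ with $\tau_j>0$, and put $x=m-c$. Then $x\geq1$ and $\delta_m\leq x-1$. Set
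\[
D=\sum_{j\in A}\max\big(c-m(j),0\big)=\sum_{s=1}^c(l-h_s).
\]
The $\tau_j$ with $m(j)\leq c$ sum to at most $-D$, and each of the others is at most $x$. Thus $\sum_j\tau_j\leq lx-D$.

For $s\leq m$ we have $h_s\geq1$ and $\delta_s\leq x-1$. Summing (\ref{eq:vs}) over $s\leq m$ gives
\[
2cd-2\geq m(2d-2)-D-x(l-1)-m(x-1),
\]
which rearranges to
\[
D-lx\geq x(2d-2l-m)-c+2 .
\]
Finally, $m\leq n-l$ and $2d\geq n+k-1$ give $2d-2l-m\geq c-1\geq0$. Hence $D-lx\geq1$, as required.
\end{proof}

\subsection{Conclusion of the regularity computations}
Since $l(k-1-l)/2\leq(k-1)^2/8$ and $\nu$ is an integer, Proposition \ref{prop:opt} gives
\[
\reg(I_k^d)\leq kd+\lfloor(k-1)^2/8\rfloor .
\]
Saturation removes $H^0_\fm(S/I_k^d)$ and leaves the other local cohomology modules unchanged, so the same bound holds for $(I_k^d)^{\mathrm{sat}}$. Taking $l=k-1$ gives $\reg(I_k^{(d)})\leq kd$.

For the lower bounds we exhibit classes that do not cancel. Let $s$ be an integer with $0\leq2s\leq k-2$. Put $c=2s+1$ and $l=k-c\geq1$, and take
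\[
\mu=\big((2d-2-l)^k,\,4s,\,0^{n-k-1}\big),\qquad A=\{c+1,\dots,k\}.
\]
The weight $\mu$ is dominant because $2d\geq2k\geq k+1+2s$. If $k$ is odd, then $l$ is even and $T(\mu)=\emptyset$. If $k$ is even, then $l$ is odd and $T(\mu)=\{k/2\}$. In both cases $A$ is admissible, and
\[
\uv(A)=\big((d-1)^c,\,2s,\,0^{n-k-1}\big).
\]
This partition satisfies (\ref{eq:Zpower}), with $|\uv(A)|=cd-1$.

The only other possible vertex of the cube of $A$ is $A^{k/2}$. Its partition has size at least $cd$, so it is not a basis vector. Therefore $[A]$ spans a direct summand of $C(I_k^d,\mu)$, and it gives a nonzero class in the positive degree $\|A\|$. Equality holds in (\ref{eq:nubound}) and every $\tau_j$ is zero, so
\[
\nu(\mu,A)=kd+s(k-1-2s).
\]
For $s=0$ the class also occurs in $C(I_k^{(d)},\mu)$, which gives $\reg(I_k^{(d)})\geq kd$. For $s=\lfloor k/4\rfloor$ we have $2s\leq k-2$, and checking the four residues of $k$ modulo $4$ gives $s(k-1-2s)=\lfloor(k-1)^2/8\rfloor$. This proves the formulas in Theorem A. The last assertion follows because $I_k^d$ is generated in degree $kd$. \qed

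\section{Ext Modules and Local Cohomology with Determinantal Support}\label{sec:inj}

We now prove Theorem D. Let $I$ have radical $I_k$, with $k\geq2$. Then $(d^k)\in\cU(I)$ for $d\gg0$, so $\cZ_l(I)=\emptyset$ for $l\geq k$.

The ideals $I_{(d^k)}$ are cofinal with the powers of $I_k$. We have $\cZ_l(I_{(d^k)})=\emptyset$ for $l\neq k-1$, and $\cZ_{k-1}(I_{(d^k)})=\{\uv\mid v_1<d\}$. So for fixed $\mu$ and $d\gg0$, the complex $C(I_{(d^k)},\mu)$ is independent of $d$. Call it $C_\infty(\mu)$. Its basis consists of the admissible $A$ with $|A|=k-1$ and $\uv(A)\geq0$. By Theorem C and local duality, the maps in Theorem D are all injective if and only if
\begin{equation}\label{eq:surj}
H^\bullet(C_\infty(\mu))\longrightarrow H^\bullet(C(I,\mu))\quad\text{is surjective for all }\mu .
\end{equation}

A move $A\mapsto A^t$ can change the last entry of $\uv(A)$ only when $t=\max T(\mu)$. So the vertices of a cube with $\uv(A)\geq0$ form the empty set, the whole cube, or the facet on which $2\max T(\mu)+1\in A$. We call this set the \defi{face} of the cube. The map in (\ref{eq:surj}) is a direct sum over faces.

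Say that row $j$ is \defi{active} if some generating partition $\ux$ of $I$ has a column of length $j$, that is, $x_j>x_{j+1}$. Suppose that partitions $\uz\leq\uz'$ differ only in a row $j$ that is not active. Then
\begin{equation}\label{eq:inactive}
\uz\in\cU(I)\iff\uz'\in\cU(I).
\end{equation}
Indeed, a generating partition $\ux\leq\uz'$ has $x_j=x_{j+1}\leq z_{j+1}\leq z_j$. Note also that if no row before $j$ is active, then all generating partitions satisfy $x_1=\dots=x_j$.

\begin{proof}[Proof of Theorem D]
$\impliedby$: Suppose that all active rows lie in $\{k,k+2,\dots\}$. Since $x_1=\dots=x_k$ for every generating partition, $\cZ_l(I)=\emptyset$ for $l\leq k-2$. Also $\cZ_{k-1}(I)$ is the complement of $\cU_{k-1}(I)$. So $C(I,\mu)$ is a quotient of $C_\infty(\mu)$, and (\ref{eq:surj}) is clear on faces of dimension zero.

On a face of positive dimension, $t=\min T(\mu)$ is one of the free directions. By (ii), the complement of $A$ has an odd number of elements less than $2t$. So the move $A\mapsto A^t$ changes an entry $v_m$ with $m$ even. This entry lies in row $k-1+m$, which is not active. By (\ref{eq:inactive}), $[A]$ is a basis vector of $C(I,\mu)$ if and only if $[A^t]$ is. The corresponding summand of $C(I,\mu)$ is thus the cone of an isomorphism, so it is acyclic. This proves (\ref{eq:surj}).

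$\implies$: Suppose that the condition on columns fails. In each of the two cases below we construct a unimodal arrangement $a\equiv\rho\bmod2$. It determines $\mu$ and an admissible set $A$.

\textbf{Case 1:} the first active row $j$ is less than $k$. Choose a generating partition $\ux$ with $x_j>x_{j+1}$. Put $l=j-1$ and $\uv=(x_j-1,x_{j+1},\dots,x_n)$. If $\uv\in\cU_l(I)$, then some generating partition would be strictly smaller than $\ux$, because all of them are constant in the first $j$ rows. Hence $\uv\in\cZ_l(I)$.

Take $a_i=2v_{i-l}+n-i$ for $i>l$, and take $a_1<\dots<a_l<0$ with the required parities. Then $A=\{n-l+1,\dots,n\}$ and $\uv(A)=\uv$. The cube of $A$ has at most one other vertex, and the last entry of $\uv$ at that vertex is negative. So $[A]$ gives a nonzero class. It is not in the image of (\ref{eq:surj}), because $|A|\neq k-1$.

\textbf{Case 2:} no row before $k$ is active, but some row $j>k$ with $j\not\equiv k\bmod2$ is active. Choose a generating partition $\ux$ with $x_j>x_{j+1}$. Put $\uv^+=(x_k,\dots,x_n)$, and let $\uv^-$ be obtained from $\uv^+$ by lowering $x_j$ by one. Then $\uv^+\in\cU_{k-1}(I)$. As in Case 1, the minimality of $\ux$ gives $\uv^-\notin\cU_{k-1}(I)$.

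Take $a_i=2v^-_{i-k+1}+n-i$ for $i\geq k$, and $a_{k-1}=a_j+2$. Take $a_1<\dots<a_{k-2}<0$ with the required parities. The entry $a_{k-1}$ has the right parity because $j\equiv k-1$, and $a_j<a_{k-1}<a_{j-1}$. With the even number $m=j-k+1$, we have
\[
A=\{m\}\cup\{n-k+3,\dots,n\},\qquad\uv(A)=\uv^-,\qquad\uv(A^{m/2})=\uv^+ .
\]
The only other possible direction in the cube moves a negative entry of $a$ into the tail. So the face is the edge from $A$ to $A^{m/2}$. This edge is acyclic in $C_\infty(\mu)$, but only $[A]$ belongs to $C(I,\mu)$. Hence (\ref{eq:surj}) fails.
\end{proof}

\section{Kodaira Vanishing for Symmetric Determinantal Thickenings}\label{sec:kodaira}

\begin{proof}[Proof of Theorem B]
Let $I$ define $Y$. For $j>0$ and $q\geq0$ we have
\[
H^q(Y,\mathcal{O}_Y(-j))=H^{q+1}_\fm(S/I)_{-j}.
\]
If this is nonzero, then by Theorem C there is a basis vector $[A]$ of some $C(I,\mu)$ with $|\mu|=-2j$ and $\|A\|=q+1$. In particular $\mu_n<0$. If $n\notin A$, then $\mu_n/2$ would be the last part of the partition $\uv(A)$, which is impossible. So $n\in A$, and $q+1=\|A\|\geq n$.
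\end{proof}

\section{Example: the Veronese surface and a square}\label{sec:example}

Let $n=3$, so that $I_2$ defines the Veronese surface in $\mathbb{P}^5$. For the ideal $I_2^{(d)}$, only sets with $|A|=1$ occur. Admissibility then requires that $\mu_1,\mu_2$ are odd and $\mu_3$ is even. There is one cube, the edge $\{2\}\to\{3\}$, with
\[
\uv(\{2\})=\Big(\frac{\mu_1+1}{2},\frac{\mu_3}{2}\Big),\qquad
\uv(\{3\})=\Big(\frac{\mu_1+1}{2},\frac{\mu_2+1}{2}\Big).
\]
A vertex is a basis vector when its entries are nonnegative with sum at most $d-1$. With $\mu$ running over the dominant weights of these parities, Theorem C gives
\[
H^2_\fm(S/I_2^{(d)})=\bigoplus_{\substack{\mu_3\geq0,\ \mu_1+\mu_3\leq2d-3\\ \mu_1+\mu_2\geq2d-2}}S_\mu W,\qquad
H^3_\fm(S/I_2^{(d)})=\bigoplus_{\substack{\mu_3<0,\ \mu_2\geq-1\\ \mu_1+\mu_2\leq2d-4}}S_\mu W .
\]
For instance, $H^2_\fm(S/I_2^{(2)})=\bigwedge^2W$. For $d\geq3$ this representation occurs in two layers, indexed by $\uv=(1,0)$ and $\uv=(1,1)$, and it cancels.

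For the ideal $I_{(d,d)}$, the bound on the sum is replaced by $v_1<d$. Then $[\{3\}]$ is a basis vector whenever $[\{2\}]$ is, so $H^2_\fm(S/I_{(d,d)})=0$. Thus the ideals $I_{(d,d)}$ form a cofinal system of arithmetically Cohen--Macaulay thickenings of the Veronese surface.

Now let $n=5$ and $\mu=(2,2,1,1,0)$. Then $T(\mu)=\{1,2\}$, and the admissible sets form a square:
\[
\begin{array}{c|cccc}
A&\{2,4\}&\{3,4\}&\{2,5\}&\{3,5\}\\ \hline
\|A\|&6&7&7&8\\
\uv(A)&(2,1,0)&(2,2,0)&(2,1,1)&(2,2,1)
\end{array}
\]
The complex $C(I_3^{(d)},\mu)$ keeps the vertices with $|\uv(A)|\leq d-1$. It is zero for $d\leq3$. For $d=4$ it has one vertex, and $S_\mu W$ occurs once, in $H^6_\fm(S/I_3^{(4)})$. For $d=5$ it has three vertices, and $S_\mu W$ occurs once, in $H^7_\fm(S/I_3^{(5)})$. For $d\geq6$ all four vertices are present, and they all cancel.

\end{document}
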